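\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Drawing Outerplanar Graphs with\\ Perfect Angular Resolution and No Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which graphs have \emph{planar Lombardi drawings}, i.e., crossing-free drawings in which every edge is a circular arc and the edges are evenly spaced around every node. We prove:
\begin{enumerate}
\item Every outerplanar graph has such a drawing, for each of its outerplanar embeddings. This question has been open since Lombardi drawings were introduced in 2010.
\item Some series-parallel graphs have no such drawing, whichever embedding is chosen.
\item It is NP-hard to decide whether a graph has such a drawing, even for graphs of treewidth three.
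\end{enumerate}
Hence the existence of planar Lombardi drawings extends from trees to all outerplanar graphs, fails at treewidth two, and is hard to test at treewidth three.
\end{abstract}

\section{Introduction}

A drawing of a planar graph is easier to read when it has
\begin{enumerate}
\item edges of a simple shape,
\item no crossings, and
\item equal angles around each node.
\end{enumerate}
With straight edges these goals conflict even for a triangle, since equal angles force a path through a node of degree two to continue without turning. Duncan, Eppstein, Goodrich, Kobourov, and N\"ollenburg~\cite{trees,lombardi} proposed circular arcs instead, following the artist Mark Lombardi. They showed that all three goals can then be met for every ordered tree, even within polynomial area, and they asked which other planar graphs can be drawn in this way. We settle this for outerplanar and series-parallel graphs, and we show that the general question is computationally hard.

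\paragraph{Problem Statement.}
An \emph{arc} is a circular arc or a line segment. Let $d(v)$ be the degree of a node $v$. A drawing has \emph{perfect angular resolution} if, at every node $v$, the tangents of consecutive edges form an angle of $2\pi/d(v)$. A \emph{Lombardi drawing} has perfect angular resolution and represents every edge by one arc. It is \emph{planar} if the nodes are distinct points, no edge passes through a node, and edges meet only at common endpoints.

An embedding is \emph{outerplanar} if all nodes lie on the outer face, and a graph is outerplanar if it has such an embedding. A graph is \emph{series-parallel} if it can be built from single edges by series and parallel compositions. We consider three questions:
\begin{enumerate}
\item Does every outerplanar graph have a planar Lombardi drawing?
\item Does every series-parallel graph have one, if we may choose the embedding?
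\item Can the graphs that have one be recognized in polynomial time?
\end{enumerate}

\paragraph{Related Work.}
Outerplanar and series-parallel graphs are 2-degenerate, so they have Lombardi drawings if crossings are allowed~\cite{lombardi}. Planar Lombardi drawings are known for trees~\cite{trees}, Halin graphs~\cite{lombardi}, subcubic planar graphs~\cite{soap}, and 4-regular polyhedral graphs~\cite{soap,knots}. They do not exist for all planar graphs~\cite{lombardi}, and there are counterexamples among planar 3-trees~\cite{polyarc}, 4-regular planar graphs~\cite{soap}, and bipartite planar graphs~\cite{bipartite}. Every planar graph can be drawn if an edge may consist of three smoothly joined arcs~\cite{polyarc}.

Two special cases of the first question have been solved. L\"offler and N\"ollenburg~\cite{outerpaths,polyarc} drew the outerpaths, whose inner faces are arranged along a path. Eppstein, Frishberg, and Osegueda~\cite{cacti} drew the cacti, whose inner faces share no edges. They also found a cactus with a non-outerplanar embedding that cannot be drawn. For the second question, Eppstein~\cite{bipartite} constructed series-parallel graphs that cannot be drawn in one particular embedding. He left open the outerplanar graphs, with or without an outerplanar embedding, and the series-parallel graphs with a free choice of embedding.

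Jungeblut~\cite{jungeblut} proved that Lombardi drawability is $\exists\mathbb{R}$-complete when crossings are allowed and the order of the edges around each node is prescribed. He asked for the complexity of the crossing-free problem; see also~\cite{compendium}.

\paragraph{Our Contributions.}
In Section~\ref{sec:outer} we answer the first question positively for every outerplanar embedding, with no restriction on degrees, faces, or connectivity. In Section~\ref{sec:sp} we answer the second question negatively. In Section~\ref{sec:hard} we show that the answer to the third is also negative unless $\mathrm{P}=\mathrm{NP}$. Our positive result is constructive but, unlike the result for trees, it comes with no polynomial bound on the area.

\section{Lombardi drawings for outerplanar graphs}\label{sec:outer}

The main difficulty is that the edges of a node fan out through almost a full turn. The parts of the graph on the two sides of an inner edge therefore wrap around its endpoints and compete for the same space. We cut the graph along such an edge and, in each part, reserve a lens-shaped region that stands in for the other part. The angle of one lens is taken from one endpoint of the edge, and the angle of the other lens from the other endpoint. With this choice, any drawings of the two parts can be joined. We then show that the cuts can be continued until only triangles and certain quadrilaterals remain, which we draw directly.

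Throughout the paper we draw in $\mathbb{C}\cup\{\infty\}$ and use M\"obius transformations, which preserve arcs, angles, and planarity. The \emph{direction} of an edge at an endpoint is that of its tangent pointing into the edge. An edge that ends at $\infty$ is a ray, and we take the direction of the ray as its direction at both ends. Angles at $\infty$ are differences of these directions.

Consider a bounded arc that leaves $0$ in direction $p$ and ends at a point $w$ of argument $\varphi$, where we choose $\varphi$ with $|\varphi-p|<\pi$. Unless it is a segment, the arc consists of the points
\begin{equation}\label{eq:polar}
|w|\,\frac{\sin(\theta-p)}{\sin(\varphi-p)}\;e^{\ii\theta},\qquad \theta\text{ between $p$ and $\varphi$}.
\end{equation}
The directions $\sigma$ and $\sigma'$ of a bounded arc at its endpoints $z$ and $z'$ satisfy
\begin{equation}\label{eq:chord}
\sigma+\sigma'\equiv 2\arg(z'-z)+\pi \pmod{2\pi}.
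\end{equation}

\subsection{Padded polygons}

A \emph{padded polygon} is a triangulated polygon without interior nodes, together with two kinds of numbers. Each triangle has a \emph{corner} in $(0,\pi]$ at each of its nodes, and each boundary edge $e$ has a \emph{pad} $\tau(e)\ge0$. If $\tau(e)>0$, we add a parallel edge outside $e$ and call it the \emph{rim} of $e$. Otherwise $e$ is its own rim. A \emph{realization} is a planar drawing of this embedded multigraph by arcs, in which the angles of each triangle are its corners and the face between $e$ and its rim has angle $\tau(e)$ at both ends.

Let $A(v)$ be the sum of the corners and the two pads at $v$. If a triangle has corners $a$ and $b$ at the ends of its edge $e$ and corner $c$ opposite to $e$, the \emph{bulge} of $e$ in this triangle is
\[
\eta(e)=\frac{a+b-c}{2}\in(-\pi/2,\pi).
\]
A padded polygon is \emph{admissible} if $A(v)<2\pi$ for every node $v$ and $\tau(e)+\eta(e)<3\pi/2$ for every boundary edge $e$.

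Our first lemma adapts the construction of arc-triangles in~\cite{cacti}.

\begin{lemma}\label{lem:triangle}
An admissible padded polygon with one triangle has a realization.
\end{lemma}

\begin{proof}
Place the nodes on the unit circle. For an edge $e$, let $C_e(0)$ be the arc between its endpoints that lies in the unit disk and is orthogonal to the circle. Let $C_e(\delta)$ be the arc obtained by turning both end tangents by $\delta$, away from the third node. In particular, $C_e(-\pi/2)$ passes through the third node. We draw $e$ as $C_e(\eta(e))$ and its rim as $C_e(\eta(e)+\tau(e))$. The bulges of two edges add up to the corner between them, so all angles are correct.

Let $C_e(\delta)$ and $C_f(\delta')$ be two of the drawn arcs, with $e\ne f$. By admissibility, $\delta,\delta'\in(-\pi/2,3\pi/2)$ and $0<\delta+\delta'<2\pi$. Map the disk to the upper half-plane, the common endpoint to $\infty$, and the other two nodes to $0$ and $1$. After possibly exchanging $e$ and $f$, the arcs become the ray from $0$ in direction $\pi/2+\delta$ and the ray from $1$ in direction $\pi/2-\delta'$. They have no common point on the real axis. A common point above the axis would form a triangle with $0$ and $1$ whose base angles sum to $\pi+\delta+\delta'$. For a point below the axis the sum would be $3\pi-\delta-\delta'$. Both sums exceed $\pi$, so the rays are disjoint.
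\end{proof}

We use the following notation for a diagonal $uv$ whose two sides have been numbered $1$ and $2$. Let $\alpha_i$ be the sum of the corners and the pad at $u$ on side $i$, and let $\beta_i$ be the same sum at $v$. We call these the \emph{angles} of the diagonal. Thus $\alpha_1+\alpha_2=A(u)$ and $\beta_1+\beta_2=A(v)$. In the triangle next to $uv$ on side $i$, let $a_i$ and $b_i$ be the corners at $u$ and $v$, and let $\eta_i$ be the bulge of $uv$.

A drawing of either side is in \emph{standard position} if $u=0$, $v=\infty$, and $uv$ is the positive real axis, with side~2 counterclockwise from the axis and side~1 clockwise. We may assume that this agrees with the embedding, as the other case is its mirror image. In standard position we measure directions and arguments between $0$ and $2\pi$, and we are still free to scale the drawing.

To \emph{cut} a padded polygon $P$ along $uv$ is to replace it by two padded polygons:
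\begin{itemize}
\item $P_1$ consists of side 1, with pad $\beta_2$ on the new boundary edge $uv$;
\item $P_2$ consists of side 2, with pad $\alpha_1$ on the new boundary edge $uv$.
\end{itemize}
The result depends on the numbering of the sides. The cut is \emph{valid} if
\begin{equation}\label{eq:valid}
\alpha_1+\beta_2<2\pi,\qquad \beta_2+\eta_1<3\pi/2,\qquad \alpha_1+\eta_2<3\pi/2 .
\end{equation}
The value of $A$ becomes $\alpha_1+\beta_2$ at $u$ in $P_1$ and at $v$ in $P_2$, and it is unchanged everywhere else. Hence a valid cut of an admissible polygon produces two admissible polygons.

The next lemma joins two drawings by placing them at very different scales. M\"obius transformations were used for related gluing steps in~\cite{soap,cacti}.

\begin{lemma}\label{lem:glue}
Let $P_1$ and $P_2$ result from a valid cut of an admissible padded polygon $P$. If both have realizations, then so does $P$.
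\end{lemma}

\begin{proof}
Put both realizations in standard position. Let $K_i$ be the point set of the realization of $P_i$, without the edge $uv$, its rim, and the points $u$ and $v$. The faces between $uv$ and its two rims are sectors at the origin. So the points of $K_1$ have arguments in $(\beta_2,2\pi)$, and those of $K_2$ have arguments in $(0,2\pi-\alpha_1)$.

As a point of $K_1$ tends to $0$ or to $\infty$ along an edge, its argument tends to a value of at least $2\pi-\alpha_1$ or $2\pi-\beta_1$, respectively. Both values exceed $\beta_2$. For $K_2$ the corresponding limits are at most $\alpha_2$ and $\beta_2$, and both are less than $2\pi-\alpha_1$. By compactness,
\[
\gamma_1:=\inf_{z\in K_1}\arg z>\beta_2
\qquad\text{and}\qquad
\gamma_2:=\sup_{z\in K_2}\arg z<2\pi-\alpha_1 .
\]
The same limits show that all points of $K_1$ close enough to $0$ have argument greater than $\gamma_2$. We scale $K_1$ so that this holds in the closed unit disk. Likewise, all points of $K_2$ close enough to $\infty$ have argument less than $\gamma_1$, and we scale $K_2$ so that this holds outside the unit disk.

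Now $K_1$ and $K_2$ are disjoint both inside and outside the disk. Together with the edge $uv$ they form a planar drawing that has the required edge order and angles at every node.
\end{proof}

\subsection{Drawing strips}

Some diagonals have no valid cut, because both angles on one side are large. For a quadrilateral we can then interlock the two triangles by choosing their relative scale carefully.

\begin{lemma}\label{lem:quad}
Let $P$ be an admissible padded polygon with two triangles. If its diagonal satisfies $\eta_1,\eta_2<\pi/2$ and $\min(\alpha_2,\beta_2)+\eta_1\ge3\pi/2$, then $P$ has a realization.
\end{lemma}

\begin{proof}
Let $t$ and $w$ be the third nodes on sides 1 and 2. Realize each side by Lemma~\ref{lem:triangle}, with pad $0$ on $uv$, and put both in standard position. The third node lies on $C_{uv}(-\pi/2)$, so after scaling we have $w=e^{\ii\varphi}$ and $t=re^{\ii\psi}$, where
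\[
\varphi=\pi/2+\eta_2<\pi<\psi=3\pi/2-\eta_1
\]
and $r>0$ is still to be chosen. The rims of $uw$ and $ut$ leave $0$ in directions $p=\alpha_2$ and $p'=2\pi-\alpha_1$. The rims of $wv$ and $tv$ are rays in directions $q=\beta_2$ and $q'=2\pi-\beta_1$. The hypotheses give
\begin{gather*}
\psi\le p<p'<2\pi,\qquad \psi\le q<q'<2\pi,\\
p+q-2\varphi=A(w)-\pi<\pi,\qquad p'+q'-2\psi=\pi-A(t)<\pi .
\end{gather*}
In particular, $p-\varphi$ and $q-\varphi$ lie in $(0,\pi)$.

For fixed $x$ and $y$, the function $\theta\mapsto\sin(x-\theta)\sin(y-\theta)$ has derivative $-\sin(x+y-2\theta)$. It is therefore strictly decreasing as long as $0\le x+y-2\theta\le\pi$. Taking $(x,y)=(p,q)$, we obtain
\[
\sin(p-\psi)\sin(q-\psi)<\sin(p-\varphi)\sin(q-\varphi).
\]
So we can choose $r$ such that
\begin{equation}\label{eq:r}
r\sin(q-\psi)<\sin(q-\varphi)
\qquad\text{and}\qquad
r^{-1}\sin(p-\psi)<\sin(p-\varphi).
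\end{equation}

Consider the real-linear function $h(z)=|z|\sin(q-\arg z)$. It is constant on the rim of $wv$, and $0\le h(t)<h(w)$ by~\eqref{eq:r}. It decreases along the rim of $tv$, since $0<q'-q<\pi$. By~\eqref{eq:polar}, its values on the rim of $ut$ are
\[
r\,\frac{\sin(p'-\theta)\sin(q-\theta)}{\sin(p'-\psi)},\qquad \psi\le\theta\le p'.
\]
For $\theta\le q$ this is at most $h(t)$, by the monotonicity above with $(x,y)=(p',q)$. For $\theta>q$ it is at most $0$. Hence the rim of $wv$ meets the rims of $ut$ and $tv$ only at $v$.

The inversion $z\mapsto1/\bar z$ exchanges $u$ with $v$, $p$ with $q$, $p'$ with $q'$, and $r$ with $r^{-1}$. So the second inequality in~\eqref{eq:r} shows in the same way that the rim of $uw$ meets these two rims only at $u$.

The edge $uv$ and the two paths of rims through $t$ and $w$ are thus internally disjoint, and they divide the sphere into three regions. Since $p<p'$, the two sides of $P$ occupy two different ones. Their union is a realization of $P$.
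\end{proof}

We call a diagonal \emph{narrow} if $a_1,b_1,a_2,b_2\le\pi/2$. This implies $\eta_1,\eta_2<\pi/2$. We say that a diagonal \emph{points} to side $i$ if $\alpha_i>\pi$ and $\beta_i>\pi$. A \emph{strip} is an admissible padded polygon whose triangles form a path $\Delta_1,\dots,\Delta_k$ in the dual tree, such that each diagonal is narrow and points \emph{forward}, i.e., to the side containing $\Delta_k$.

\begin{lemma}\label{lem:strip}
Every strip has a realization.
\end{lemma}

\begin{proof}
We use induction on $k$, starting from Lemma~\ref{lem:triangle}. For any diagonal, let side~2 be the forward side and name the endpoints so that $\beta_2\le\alpha_2$. Then $\alpha_1<\pi$ and $\alpha_1+\beta_2\le A(u)<2\pi$. So the cut is valid provided that $\beta_2+\eta_1<3\pi/2$. In that case both parts are strips, because each of their forward angles either is unchanged or includes the new pad $\beta_2>\pi$. Induction and Lemma~\ref{lem:glue} then finish the proof. If $k=2$ and the cut is not valid, Lemma~\ref{lem:quad} applies.

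For $k\ge3$ we show that the cut along the second diagonal is valid. Write $\Delta_2=xyz$, where $xz$ is the first diagonal and $xy$ is the second. Let $a,b,c$ be its corners at $x,y,z$, and let $\tau$ be the pad of the boundary edge $yz$. Since $xz$ points forward, $c+\tau>\pi$. The forward angle of $xy$ at $y$ is therefore less than $2\pi-b-\tau<\pi-b+c$. So the diagonal $xy$ satisfies
\[
\beta_2+\eta_1<\pi-b+c+\frac{a+b-c}{2}=\pi+\frac{a+c-b}{2}<\frac{3\pi}{2},
\]
where the last step holds because $xz$ is narrow.
\end{proof}

\subsection{Drawing blocks}

Let $G$ be a graph with an outerplanar embedding, and write $\theta_v=2\pi/d(v)$. We now draw a biconnected component, or \emph{block}, of $G$ by cutting it into strips. Degrees always refer to $G$.

\begin{lemma}\label{lem:block}
Let $B$ be a block of $G$ with at least three nodes. Then $B$ has a planar drawing by arcs, with the given embedding, in which every inner face has angle $\theta_v$ at each of its nodes $v$.
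\end{lemma}

\begin{proof}
Triangulate the inner faces of $B$ with auxiliary diagonals. Where these split an angle $\theta_v$, divide it equally among the resulting corners. Set all pads to $0$. Every corner at $v$ is at most $\theta_v\le\pi$, and $A(v)\le2\pi-\theta_v$, so this padded polygon is admissible. By Lemmas~\ref{lem:glue} and~\ref{lem:strip}, it suffices to reduce it to strips by valid cuts. The auxiliary diagonals are erased at the end.

All our cuts will satisfy $\alpha_1\le\pi$ and $\beta_2\le\pi$. We claim that every node $v$ of every piece then has one of two properties:
\begin{enumerate}
\item[(i)] $A(v)\le2\pi-\theta_v$, or
\item[(ii)] omitting one of the two pads from the sum $A(v)$ leaves at most $\pi$.
\end{enumerate}
Initially (i) holds. Consider a cut along $uv$ and the piece $P_1$; the piece $P_2$ is symmetric. At $u$, omitting the new pad leaves $\alpha_1\le\pi$, so (ii) holds. At $v$ the sum is unchanged. Hence (i) persists, and so does (ii) if the omitted pad lies on side~1. If it lies on side~2, then $\beta_1\le\pi$ and we omit the new pad instead. No other node is affected, which proves the claim.

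\emph{Step 1: nodes of degree three.} We first cut, one at a time, each diagonal $uv$ that is an edge of $B$ and has an endpoint $v$ with $d(v)=3$. The other two edges of $B$ at $v$ lie on the boundary of $B$. So no earlier cut was incident to $v$, and $\beta_1=\beta_2=2\pi/3$. We number the sides so that
\[
\alpha_1+a_2/2\le\pi .
\]
This is possible if $u$ satisfies (i), because $(\alpha_1+a_2/2)+(\alpha_2+a_1/2)\le A(u)+\theta_u\le2\pi$. If $u$ satisfies (ii), we let side~2 contain the omitted pad. All corners at $u$ and $v$ are at most $2\pi/3$, and therefore
\[
\alpha_1+\beta_2\le\frac{5\pi}{3},\qquad
\beta_2+\eta_1<\frac{4\pi}{3},\qquad
\alpha_1+\eta_2<\alpha_1+\frac{a_2}{2}+\frac{b_2}{2}\le\frac{4\pi}{3}.
\]
Thus the cut is valid.

After this step all remaining diagonals are narrow. Indeed, a corner greater than $\pi/2$ is an unsplit angle between two edges of $B$ at a node of degree at most three. If one of these edges was a diagonal, then the node has degree three and the diagonal has been cut.

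\emph{Step 2: diagonals that point to neither side.} As long as some piece has such a diagonal, we cut it. We need a numbering with $\alpha_1,\beta_2\le\pi$ and $\alpha_1+\beta_2<2\pi$; the cut is then valid because the diagonal is narrow. If all four angles are at most $\pi$, one of the two numberings works, since the four angles sum to less than $4\pi$. Otherwise, name the endpoints and sides so that $\alpha_2>\pi$. Then $\alpha_1<\pi$, and $\beta_2\le\pi$ because the diagonal does not point to side~2.

\emph{The remaining pieces are strips.} Every diagonal now points to exactly one side, which orients the dual tree of each piece. Suppose that two edges of a triangle are diagonals. Let $v$ be their common node and $c$ the corner between them. The two diagonals cannot both point away from the triangle, as this would give $A(v)>2\pi$.

Nor can both point toward it. To see this, consider their two angles at $v$ on the sides containing the triangle. If $v$ satisfies (i), these sum to $A(v)+c\le2\pi$. If $v$ satisfies (ii), one of them does not include the omitted pad. In both cases one of them is at most $\pi$.

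So every triangle has indegree and outdegree at most one, and the dual tree is a directed path.
\end{proof}

It remains to join the blocks at their cut nodes. The next lemma is essentially due to Eppstein, Frishberg, and Osegueda~\cite{cacti}; we include a short proof.

\begin{lemma}\label{lem:cutnode}
Let $\Gamma$ and $\Gamma'$ be planar drawings by arcs, each with a node at $\infty$. If the directions of their rays lie in disjoint closed intervals $I$ and $I'$ of the circle of directions, then some translate of $\Gamma'$ meets $\Gamma$ only at $\infty$.
\end{lemma}

\begin{proof}
By symmetry, assume that $I'$ is shorter than $\pi$. Let $C$ be a closed cone with opening angle in $(0,\pi)$ whose directions include $I'$ and avoid $I$. Each drawing consists of a bounded set and finitely many rays. Hence $\Gamma\cap C$ is bounded, and some translate of $C$ inside $C$ misses $\Gamma$. Every translate of $C$ contains a translate of $\Gamma'$.
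\end{proof}

Lemmas~\ref{lem:block} and~\ref{lem:cutnode} give our main result.

\begin{theorem}\label{thm:outer}
Every graph with an outerplanar embedding has a planar Lombardi drawing with that embedding.
\end{theorem}

\begin{proof}
Components can be drawn side by side, so let $G$ be connected. An inner face of a block contains no node of $G$, and so it is a face of $G$. Hence the edges of a block are consecutive around each of its nodes, and Lemma~\ref{lem:block} draws them with exactly the angles that a Lombardi drawing of $G$ requires. A block with one edge is drawn as a segment.

We add the blocks one at a time, so that each new block shares exactly one node $v$ with the part already drawn. Send $v$ to $\infty$ in both drawings and rotate the new block until its rays have their required directions. These directions span an interval that contains no earlier edge at $v$, so Lemma~\ref{lem:cutnode} joins the two drawings without crossings. In the end every node has perfect angular resolution and the prescribed edge order. Finally, we send an interior point of the outer face to $\infty$.
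\end{proof}

The construction also applies to unequal angles. Suppose that we prescribe positive angles for a biconnected graph with an outerplanar embedding, summing to $2\pi$ at each node. They can be realized by a planar drawing with arcs whenever each inner angle is at most $\pi/2$ and at most the outer angle at the same node. To see this, let $\theta_v$ be the outer angle in the proof of Lemma~\ref{lem:block} and skip Step~1.

\section{Lombardi drawings for series-parallel graphs}\label{sec:sp}

In an outerplanar graph, at most two triangles share an edge. We now show that many triangles on one edge can make a planar Lombardi drawing impossible in every embedding. Like Eppstein~\cite{bipartite}, we compare paths between two nodes of equal degree. Our obstruction does not depend on the embedding because it rests on parity: no path can pass through a node of odd degree without turning.

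Here and in Section~\ref{sec:hard} we use a standard fact about planar drawings with $u=0$ and $v=\infty$. If every component of $G-\{u,v\}$ is adjacent to both $u$ and $v$, then the edges of each component are consecutive at $u$ and at $v$. Moreover, the components, and the edge $uv$ if present, appear in the same cyclic order of directions at both nodes.

\begin{lemma}\label{lem:odd}
Consider a planar Lombardi drawing in which the edge $uv$ is the positive real axis, with $u=0$ and $v=\infty$. Let $w_1,\dots,w_k$ be common neighbors of $u$ and $v$ with the same odd degree $d$. Let $0<p_1<\dots<p_k<2\pi$ be the directions of the edges $uw_i$ at $u$, and let $q_i\in(0,2\pi)$ be the direction of the ray $w_iv$. Put $p_0=0$ and $p_{k+1}=2\pi$. Then
\[
\max_{0\le i\le k}(p_{i+1}-p_i)+\frac12\max_{1\le i\le k}|p_i-q_i|>\frac{\pi}{2d}.
\]
\end{lemma}

\begin{proof}
Let $g$ be the first maximum, and suppose that the inequality fails. Let $\varphi_i\in(0,2\pi)$ be the argument of $w_i$. The edge $uw_i$ does not cross $uv$, so $|\varphi_i-p_i|<\pi$ by~\eqref{eq:polar}. By~\eqref{eq:chord}, its direction at $w_i$ is $2\varphi_i-p_i+\pi$. This differs from $q_i$ by a multiple of $2\pi/d$. Since $d$ is odd, $2\varphi_i-p_i-q_i$ is an odd multiple of $\pi/d$, and so
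\[
|\varphi_i-p_i|\ge\frac{\pi}{2d}-\frac{|p_i-q_i|}{2}\ge g .
\]
From $\varphi_1>0$ we get $\varphi_1\ge p_1+g$, and from $\varphi_k<2\pi$ we get $\varphi_k\le p_k-g$. Hence there is an index $i$ with $\varphi_i\ge p_i+g\ge p_{i+1}$ and $\varphi_{i+1}\le p_{i+1}-g\le p_i$.

By~\eqref{eq:polar}, the distances from $0$ along $uw_i$ and $uw_{i+1}$ are continuous functions of the argument on $[p_i,p_{i+1}]$. The first vanishes only at $p_i$ and the second only at $p_{i+1}$. They agree somewhere in between, so the two edges cross, a contradiction.
\end{proof}

We define two graphs, each starting from an edge $uv$.
\begin{itemize}
\item In $H_1$, the nodes $u$ and $v$ have $11$ common neighbors $w_i$, and each $w_i$ is adjacent to one further leaf. This graph has $24$ nodes and treewidth two, and deleting $u$ leaves a tree.
\item In $H_2$, they have $35$ common neighbors $w_i$. For each $i$ we add a path $ux_iw_i$, a triangle $w_iy_iz_i$, and an edge $z_iv$. This graph is biconnected and series-parallel.
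\end{itemize}

\begin{theorem}\label{thm:sp}
Neither $H_1$ nor $H_2$ has a planar Lombardi drawing, in any embedding.
\end{theorem}

\begin{proof}
Suppose that there is such a drawing. Normalize it and number the nodes $w_i$ as in Lemma~\ref{lem:odd}.

In $H_1$ we have $d(u)=d(v)=12$ and $d(w_i)=3$. Hence $p_i=q_i=i\pi/6$, and the lemma gives $\pi/6>\pi/6$.

In $H_2$ we have $d(u)=d(v)=71$ and $d(w_i)=5$. Let $\omega=2\pi/71$. The component of $w_i$ uses the directions $(2i-1)\omega$ and $2i\omega$ at both $u$ and $v$. Hence $p_{i+1}-p_i\le3\omega$ and $|p_i-q_i|\le\omega$, and the lemma gives $7\pi/71>\pi/10$. Both conclusions are false.
\end{proof}

\section{Lombardi drawings for general planar graphs}\label{sec:hard}

We prove NP-hardness by a reduction from \textsc{3-Partition}. The input consists of positive integers $s_1,\dots,s_{3m}$ and $S$ with $\sum_j s_j=mS$ and $S/4<s_j<S/2$. The question is whether the $s_j$ can be divided into $m$ groups of sum $S$; such groups necessarily have three elements. This problem is NP-complete even if the numbers are written in unary~\cite{gj}. We may assume that $m\ge2$ and, after scaling, that $S$ and all $s_j$ are multiples of $3$. Let
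\[
D=m(2S+8)\qquad\text{and}\qquad\omega=2\pi/D .
\]

The idea is to join two nodes $u$ and $v$ by $m$ rigid gadgets, each of which ties a direction at $u$ to a direction at $v$. Between two consecutive gadgets, both nodes must then have the same number of edges.

A \emph{cable} is a path of three edges whose two inner nodes have degree two. Our graph $G$ consists of $u$, $v$, and the following parts.
\begin{itemize}
\item For each $j$ there is an \emph{item}: a node joined to $u$ by $2s_j+1$ cables and to $v$ by one cable.
\item There are $m$ \emph{dividers}. Each has two nodes $x,y$ and the five \emph{frame edges} $ux$, $uy$, $xy$, $xv$, $yv$. It also has four nodes $h_1,\dots,h_4$, joined to $u,x,y,v$ by the following numbers of cables:
\[
\begin{array}{c|cccc}
 & u & x & y & v\\ \hline
h_1 & 1 & D/2-1 & 1 & 0\\
h_2 & 0 & 1 & D/2-1 & 1\\
h_3 & 1 & 0 & D/2-3 & S+1\\
h_4 & 1 & D/2-3 & 0 & S+1
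\end{array}
\]
\end{itemize}
A divider has $5$ edges at $u$ and $2S+5$ edges at $v$. So $u$, $v$, and all nodes $x$ and $y$ have degree $D$. The graph is simple and has polynomial size. Its treewidth is at most three, since it arises from a subgraph of a 3-tree by duplicating and subdividing edges.

In the \emph{model drawing} of the frame we place $u=0$, $x=1$, $y=2$, and $v=\infty$. The edges $ux$, $xy$, and $yv$ follow the real axis, $uy$ is an arc above it, and $xv$ is a ray below it. Their directions are
\begin{equation}\label{eq:model}
\begin{array}{llll}
\text{at }u: & ux:\ 0, & uy:\ 2\omega; & \\
\text{at }x: & xy:\ 0, & xu:\ \pi, & xv:\ -2\omega;\\
\text{at }y: & yv:\ 0, & yu:\ \pi-2\omega, & yx:\ \pi;\\
\text{at }v: & vy:\ 0, & vx:\ -2\omega. &
\end{array}
\end{equation}

The next proof uses angles to force four nodes onto a circle, a device that appears in other forms in~\cite{bipartite,jungeblut}.

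\begin{lemma}\label{lem:sound}
If $G$ has a planar Lombardi drawing, then the \textsc{3-Partition} instance has a solution.
\end{lemma}

\begin{proof}
Send $u$ to $0$ and $v$ to $\infty$, and consider one divider. Its frame and a path from $u$ to $v$ through an item form a subdivision of $K_4$, whose embedding is unique up to reflection. Each $h_i$ lies, with its cables, in the only face of this subdivision that is incident to the three nodes to which $h_i$ is joined. All other dividers and items lie in the two faces incident to both $u$ and $v$.

The numbers of cables therefore determine the angles between the frame edges. After possibly reflecting the drawing, the directions at each $z\in\{u,x,y,v\}$ are those in~\eqref{eq:model} plus a constant $\rho_z$. We calculate modulo $2\pi$. The rays $xv$ and $yv$ give $\rho_x\equiv\rho_y\equiv\rho_v$. By~\eqref{eq:chord}, the other three frame edges give
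\[
\rho_u+\rho_x\equiv2\arg x,\qquad
\rho_u+\rho_y\equiv2\arg y,\qquad
\rho_x+\rho_y\equiv2\arg(y-x).
\]
The first two congruences show that $0$, $x$, and $y$ are collinear. So all three right-hand sides agree, and $\rho_u\equiv\rho_v$.

The middle one of the divider's edges at $u$ leads to $h_1$ and has direction $\rho_u+\omega$. The middle one at $v$ leads to $h_2$ and has direction $\rho_v-\omega$. Allowing for the reflection, the directions of the two middle edges of every divider differ by $\pm2\omega$.

Now let $J$ be the set of items between two cyclically consecutive dividers. From one middle edge to the next, the direction advances by $5+\sum_{j\in J}(2s_j+1)$ steps of size $\omega$ at $u$, and by $2S+5+|J|$ steps at $v$. Hence
\[
2\Bigl(\sum_{j\in J}s_j-S\Bigr)\equiv0\text{ or }\pm4\pmod D .
\]
The left-hand side is a multiple of $6$ of absolute value at most $2mS<D-4$, so it is zero. The $m$ sets $J$ form a solution.
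\end{proof}

For the converse we first draw each cable as one arc, and then correct its directions with a small arc at each end. This is in the spirit of the three-arc drawings of~\cite{polyarc}.

\begin{lemma}\label{lem:turn}
Consider a planar drawing of a loopless multigraph in which each edge is a smooth chain of arcs and the directions at each node are distinct. Suppose that the edges at a node $z$ are given distinct target directions in their present cyclic order, and that at least one edge already has its target. Then we can give all of them their targets, keeping the drawing planar and smooth and keeping all directions at other nodes. Only the edges whose direction changes are redrawn, and each gains one arc.
\end{lemma}

\begin{proof}
We first turn a single edge through a closed interval of directions that contains no other edge at $z$. Send $z$ to $0$ and the other end of the edge's first arc to $\infty$, so that this arc is a ray $R$. Let $W$ be the sector at $0$ spanned by the interval. For some $r>0$, the rest of the drawing avoids $W\setminus\{0\}$ within distance $r$ of $0$. The part of $R$ beyond distance $r/2$ has positive distance from the rest of the drawing, because all other rays have different directions.

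Replace $R$ by an arc of radius $\varepsilon$ that leaves $0$ in the target direction and turns through the interval, followed by the tangent ray parallel to $R$. This curve is simple, lies in $W$, stays within distance $2\varepsilon$ of $R$, and has the same direction at $\infty$. For small $\varepsilon$ the drawing remains planar.

Now measure all directions at $z$ in $[0,2\pi)$ from an edge that has its target. First turn the edges whose direction must increase, from last to first. Then turn those whose direction must decrease, from first to last. In this order no edge is turned across another.
\end{proof}

\begin{lemma}\label{lem:complete}
If the \textsc{3-Partition} instance has a solution, then $G$ has a planar Lombardi drawing.
\end{lemma}

\begin{proof}
Regard each cable as a single edge. Pair the dividers with the groups of the solution, and consider one pair. Start with the model drawing of the frame. Its faces $uxy$ and $xyv$ are convex. Place $h_1$ inside the first and $h_2$ inside the second. Put $h_3=2e^{3\ii\omega}$ and $h_4=e^{-3\ii\omega}$, and put the three items at $e^{4\ii\omega}$, $e^{5\ii\omega}$, and $e^{6\ii\omega}$.

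Join these nodes to their finite neighbors by segments. Join $h_2$ to $v$ by a ray in direction $-\omega$, and join $h_3$, $h_4$, and the items to $v$ by rays pointing away from $0$. The segments $yh_3$ and $xh_4$ leave $y$ and $x$ in directions $\pm(\pi/2+3\omega/2)$. Since $D>14$, they do not enter the two convex faces. So this drawing is planar, and it lies in the sector $-3\omega\le\arg z\le6\omega$.

Draw the other pairs in the same way, rotated by multiples of $2\pi/m=(2S+8)\omega$. Their sectors are disjoint. Where there are several parallel cables, replace the segment or ray by that many arcs with the same endpoints. If these are close enough to it, the drawing stays planar, with distinct directions at every node.

At $u$, $v$, and all nodes $x$ and $y$, assign the multiples of $\omega$ to the edges in cyclic order as their targets. We can do this so that every frame edge already has its target. Within one divider this follows from~\eqref{eq:model} and the numbers of cables. Across dividers it holds because a divider and its group together have $2S+8$ edges at both $u$ and $v$. At each remaining node, choose equally spaced targets that agree with the present direction of one edge.

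Apply Lemma~\ref{lem:turn} at every node. The frame edges are unchanged, and each cable becomes a smooth chain of at most three arcs. We place its two inner nodes on the chain so that they include all its joints. Both have angles $\pi$, so the result is a planar Lombardi drawing of $G$.
\end{proof}

Together, Lemmas~\ref{lem:sound} and~\ref{lem:complete} prove the following theorem.

\begin{theorem}\label{thm:hard}
It is NP-hard to decide whether a graph has a planar Lombardi drawing, even for graphs of treewidth at most three.
\end{theorem}

\section{Conclusion and Closing Remarks}

One arc per edge suffices to draw every outerplanar graph with perfect angular resolution and no crossings. Theorem~\ref{thm:outer} cannot be extended to non-outerplanar embeddings of these graphs~\cite{cacti}, nor, by Theorem~\ref{thm:sp}, to all graphs of treewidth two. Theorem~\ref{thm:hard} shows that no characterization of the kind sought in~\cite{trees} can be tested in polynomial time, unless $\mathrm{P}=\mathrm{NP}$.

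Some questions remain. Each use of Lemma~\ref{lem:glue} may shrink a part of the drawing, and we do not know whether outerplanar graphs, like trees, always have planar Lombardi drawings of polynomial area. We also do not know whether the recognition problem is in NP or is $\exists\mathbb{R}$-complete, or how hard it is for series-parallel graphs. Finally, our reduction relies on the choice of an embedding, so the complexity for a fixed planar embedding is still open.

\end{document}
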